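\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal mixing rates in Borel--Cantelli lemmas]{Optimal mixing rates in dynamical Borel--Cantelli lemmas for balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(T,X,\mu)$ be a dynamical system whose correlations for Lipschitz observations decay at the rate $\Theta(k)$, and let $(B_i)$ be balls with $\sum_i\mu(B_i)=\infty$. We ask how fast $\Theta$ must decay for almost every orbit to satisfy $T^ix\in B_i$ with the expected frequency.

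Suppose annuli of width $\epsilon$ have measure $O(\epsilon^\delta)$ and $\mu(B_i)\ge i^{-\gamma}$. We show that the critical polynomial rate has exponent exactly $(1+1/\delta)\max\{2\gamma,\gamma/(1-\gamma)\}$. If $\mu$ is absolutely continuous in dimension $d$, then $\sum_k\Theta(k)^{d/(d+2)}<\infty$ implies the strong Borel--Cantelli property for all divergent sequences of shrinking balls about almost every point. No assumption on return times is needed, and for monotone rates the series condition cannot be weakened. For smooth volume preserving maps with exponential decay the same conclusion holds about every point.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a map of a metric space $X$ which preserves a Borel probability measure $\mu$. Given measurable sets $B_1,B_2,\ldots$, put
\[
S_n(x)=\sum_{i=1}^n 1_{B_i}(T^ix),\qquad E_n=\sum_{i=1}^n\mu(B_i).
\]
The classical Borel--Cantelli lemmas say that $S_n$ is almost surely bounded if $E_n$ is bounded, and that $S_n/E_n\to1$ almost surely if $E_n\to\infty$ and the sets $T^{-i}B_i$ are independent. A sequence with $E_n\to\infty$ is called Borel--Cantelli (BC) if $S_n\to\infty$ almost surely, and strong Borel--Cantelli (SBC) if $S_n/E_n\to1$ almost surely. The case of balls about a fixed point is the shrinking target problem.

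Philipp~\cite{Ph} proved the SBC property for intervals under several expanding maps. Kim~\cite{Kim} and Gupta, Nicol and Ott~\cite{GNO} extended this to other interval maps. Chernov and Kleinbock~\cite{CK} treated cylinders and rectangles in uniformly hyperbolic systems, and Dolgopyat~\cite{Do} treated balls in partially hyperbolic systems.

Haydn, Nicol, Persson and Vaienti~\cite{HNPV} asked what can be deduced from decay of correlations for Lipschitz observations, when annuli of width $\epsilon$ have measure at most $\epsilon^\delta$. Their Theorem~3.1 gives the SBC property for balls with $\mu(B_i)\ge i^{-\gamma}$ if the rate of decay is $k^{-q}$ with $q>(2/\delta+\gamma+1)/(1-\gamma)$. Luzia~\cite{Lu} lowered this to $q>(2/\delta+\gamma)/(1-\gamma)$, and the same exponent appears in Holland, Nicol and T\"or\"ok~\cite{HNT}.

Smaller balls have required more. Under exponential decay, Luzia obtains the SBC property when $E_n$ grows slightly faster than $\log n\,\log\log n$, and the published version of~\cite{HNPV} obtains the BC property when $\mu(B_i)$ is comparable to $1/i$. To go further, \cite{HNPV,HNT} assume that short returns to the balls are rare. Dolgopyat, Fayad and Liu~\cite{DFL} obtain fine hitting laws about almost every point for smooth maps with multiple exponential mixing. Superpolynomial decay alone gives the logarithm law of Galatolo~\cite{Ga}, which can fail under slow polynomial decay~\cite{GRS}.

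In this paper we find the rates that are actually needed. In Section~\ref{s:large} we prove the SBC property for balls with $\mu(B_i)\ge i^{-\gamma}$ whenever $q$ exceeds
\begin{equation}\label{e:qstar}
q_*=\Bigl(1+\frac1\delta\Bigr)\max\Bigl\{2\gamma,\frac{\gamma}{1-\gamma}\Bigr\}.
\end{equation}
It can fail for every $q<q_*$, for all values of $\gamma$ and $\delta$. For $\delta=1$ and $\gamma=1/2$ the exponents of~\cite{HNPV} and~\cite{Lu} are $7$ and $5$, while $q_*=2$.

In Section~\ref{s:typical} we show that, about almost every point, $q>1+2/\delta$ gives the SBC property for all sequences of shrinking balls with $E_n\to\infty$. This removes the exponential decay, the short return condition and the lower bound on $\mu(B_i)$ from~\cite[Theorem~6.1]{HNPV}. For absolutely continuous measures we obtain a series criterion on the rate which is necessary as well as sufficient. In Section~\ref{s:smooth} we show that smooth volume preserving maps with exponential decay have no exceptional points. The examples proving optimality are built in Section~\ref{s:examples}. They are measurable maps, as the positive results allow, and we do not claim that they can be made smooth. The single value $q=q_*$ is left undecided.

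We write $E(\phi)=\int\phi\,d\mu$ and use two standard forms of the variance method.

\begin{lemma}\label{l:var}
Let $0\le Y_i\le1$ be random variables and $\Sigma_n=Y_1+\dots+Y_n$. If $E(\Sigma_n)\to\infty$ and $\Var\Sigma_n=O(E(\Sigma_n)^{2-\epsilon})$ for some $\epsilon>0$, then $\Sigma_n/E(\Sigma_n)\to1$ almost surely.
\end{lemma}

\begin{proof}
Let $n_l$ be the first $n$ with $E(\Sigma_n)\ge l^{2/\epsilon}$. Chebyshev's inequality and the first Borel--Cantelli lemma give convergence along $(n_l)$. This suffices, as $\Sigma_n$ is monotone and $E(\Sigma_{n_{l+1}})/E(\Sigma_{n_l})\to1$.
\end{proof}

\begin{prop}[Sprindzuk~\cite{Sp}]\label{p:sp}
If $E_n\to\infty$ and $\Var(S_n-S_m)\le C(E_n-E_m)$ for all $m<n$, then for every $\epsilon>0$, almost surely,
$S_n=E_n+O(E_n^{1/2}\log^{3/2+\epsilon}E_n)$.
\end{prop}

\section{Assumptions}

Balls are closed, $\|\phi\|_{\Lip}$ is the sum of $\sup|\phi|$ and the Lipschitz constant of $\phi$, and $C$ is a constant which may change from line to line. The map $T$ is only assumed to be measurable, except in Section~\ref{s:smooth}. We consider the following conditions.

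\begin{itemize}
\item[(A)] There are numbers $\Theta(k)>0$ such that for all Lipschitz $\phi,\psi$ and $k\ge1$,
\[
|\Cov(\phi,\psi\circ T^k)|\le\Theta(k)\|\phi\|_{\Lip}\|\psi\|_{\Lip}.
\]
\item[(B)] There are $C,r_0>0$ and $0<\delta\le1$ such that for all $p\in X$, $0\le r\le r_0$ and $\epsilon>0$,
\[
\mu\{x:r\le\dist(x,p)\le r+\epsilon\}\le C\epsilon^\delta.
\]
\end{itemize}

\begin{remark}
In~\cite{HNPV} the annulus bound is required only for $\epsilon<r$. For a measure without atoms that version implies (B): cover a small punctured ball by annuli whose radii decrease geometrically.
\end{remark}

For $0<w\le1$ put
\[
\chi_{p,r,w}(x)=\min\Bigl\{1,\max\Bigl\{0,1-\frac{\dist(x,p)-r}{w}\Bigr\}\Bigr\}.
\]
Then $1_{B(p,r)}\le\chi_{p,r,w}\le1_{B(p,r+w)}$ and $\|\chi_{p,r,w}\|_{\Lip}\le2/w$. Applying (A) and (B) to these functions we find, for balls $B,B'$ of radius at most $r_0$,
\begin{equation}\label{e:basic}
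\mu(B\cap T^{-k}B')-\mu(B)\mu(B')\le Cw^\delta\bigl(\mu(B)+\mu(B')\bigr)+Cw^{2\delta}+4w^{-2}\Theta(k).
\end{equation}

\section{Sequences of balls $(B_i)$ such that $\mu(B_i)\ge i^{-\gamma}$}\label{s:large}

Here the centres are arbitrary, $0<\gamma<1$, and $q_*$ is given by \eqref{e:qstar}.

\begin{thm}\label{t:large}
Suppose $(T,X,\mu)$ satisfies (A) and (B) with $\Theta(k)\le Ck^{-q}$ and $q>q_*$. Let $B_i$ be balls of radius at most $r_0$ such that $\mu(B_i)\ge i^{-\gamma}$, or more generally $E_n\ge cn^{1-\gamma}$ for some $c>0$. Then $S_n(x)/E_n\to1$ for $\mu$ a.e.\ $x$.
\end{thm}

\begin{thm}\label{t:large-sharp}
Let $0<\delta\le1$ and $0<q<q_*$. Let $\mu$ be the measure on $[0,1]$ with $\mu[0,x]=x^\delta$, which satisfies (B). There is a map $T$ which preserves $\mu$ and satisfies (A) with $\Theta(k)=k^{-q}$, such that the nested balls $B_i=[0,i^{-\gamma/\delta}]$, of measure $i^{-\gamma}$, have $\liminf S_n(x)/E_n=0$ for $\mu$ a.e.\ $x$.
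\end{thm}

\begin{remark}
The gain in Theorem~\ref{t:large} comes from letting the width $w$ depend on the time lag instead of on the ball. For short lags the approximating function may have a far larger integral than the ball it replaces. That nothing more can be gained is harder to show, and is proved in Section~\ref{ss:large}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Put $s=q\delta/(1+\delta)$, so that $s>2\gamma$ and $s>\gamma/(1-\gamma)$. With $w=k^{-s/(2\delta)}$, inequality \eqref{e:basic} becomes
\[
\mu(B\cap T^{-k}B')-\mu(B)\mu(B')\le Ck^{-s/2}\bigl(\mu(B)+\mu(B')\bigr)+Ck^{-s}.
\]
Let $\Delta=n^{1-\gamma-\epsilon}$ with $\epsilon>0$ small. We use this bound for $k>\Delta$, and the trivial bound $\mu(B)$ for $k\le\Delta$. This gives
\[
\Var S_n\le C\Delta E_n+CE_n\sum_{k\le n}k^{-s/2}+Cn\sum_{\Delta<k\le n}k^{-s}.
\]
Since $s/2>\gamma$, the first two terms are $O(E_n^2n^{-\epsilon})$ if $\epsilon$ is small. If $s\le1$ the third term is $O(n^{2-s}\log n)$, and $2-s<2(1-\gamma)$. If $s>1$ it is $O(n\Delta^{1-s})$, and
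\[
1-(s-1)(1-\gamma)<2(1-\gamma)
\]
because $s>\gamma/(1-\gamma)$. For small $\epsilon$ we therefore have $\Var S_n=O(E_n^2n^{-\epsilon})=O(E_n^{2-\epsilon})$, and Lemma~\ref{l:var} applies.
\end{proof}

\section{Short return times and balls about a typical point}\label{s:typical}

In this section $X$ is a Borel subset of a Euclidean space or of a compact Riemannian manifold, with the metric of that space, and balls are taken in the ambient space. Write $m_p(r)=\mu(B(p,r))$. For a real number $d>0$ we call $p\in X$ \emph{$d$-regular} if $m_p(r)>0$ for all $r>0$ and
\begin{equation}\label{e:reg}
\lim_{\eta\to0}\ \limsup_{r\to0}\ \frac{\mu\{x:|\dist(x,p)-r|\le\eta\,m_p(r)^{1/d}\}}{m_p(r)}=0 .
\end{equation}
A point of the support of $\mu$ at which the bound in (B) holds is $\delta$-regular. A point at which $m_p(r)/r^d$ has a finite positive limit as $r\to0$ is $d$-regular. In particular, if $\mu$ is absolutely continuous and the ambient dimension is $d$, then $\mu$ a.e.\ point is $d$-regular by the Lebesgue differentiation theorem.

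\begin{thm}\label{t:typical}
Suppose (A) holds and
\begin{equation}\label{e:series}
\sum_k\Theta(k)^{d/(d+2)}<\infty.
\end{equation}
Then every $d$-regular point $p$ outside a set of measure zero has the following property. For every sequence of radii $r_i\to0$ with $\sum_im_p(r_i)=\infty$, the sequence $B(p,r_i)$ is SBC.
\end{thm}

The radii need not be monotone, and the exceptional set does not depend on them.

\begin{cor}\label{c:typical}
The conclusion of Theorem~\ref{t:typical} holds for $\mu$ a.e.\ $p$ in each of the following cases.
\begin{enumerate}
\item $\mu$ is absolutely continuous in dimension $d$, and $\Theta(k)\le Ck^{-q}$ with $q>1+2/d$.
\item (B) holds, and $\Theta(k)\le Ck^{-q}$ with $q>1+2/\delta$.
\item The decay is superpolynomial, and the bound in (B) holds at $\mu$ a.e.\ $p$ with $C,r_0,\delta$ depending on $p$.
\end{enumerate}
\end{cor}

For (3), apply the theorem with $d=1,\frac12,\frac13,\ldots$. The next result, proved in Section~\ref{ss:typical}, is a converse. It shows in particular that (1) is false for $q=1+2/d$.

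\begin{thm}\label{t:typical-sharp}
Let $d\ge1$ be an integer, and let $\Theta$ be any positive non-increasing sequence for which the series \eqref{e:series} diverges. There are a map $T$ of $[0,1]^d$ which preserves Lebesgue measure and satisfies (A), and radii $r_i\downarrow0$ with $\sum_ir_i^d=\infty$, with the following property. For every $p\in[0,1]^d$ and a.e.\ $x$, we have $T^ix\in B(p,r_i)$ only finitely often.
\end{thm}

The use of a maximal inequality to control short returns at almost every point goes back to Collet~\cite{Co}, and Saussol~\cite{Sa} used rapid mixing to exclude returns at typical points. The new observation is that the correlations themselves are additive over disjoint regions. A maximal inequality then improves (A) near a typical point by a factor equal to the measure of the ball.

For a set $U$ let $c_k(U)$ be the supremum of $|\Cov(\phi,\psi\circ T^k)|$ over all $\phi,\psi$ which vanish outside $U$ and have Lipschitz norm at most $1$.

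\begin{lemma}\label{l:signs}
If no point lies in more than $N$ of the finitely many sets $U_\alpha$, then $\sum_\alpha c_k(U_\alpha)\le9N^2\Theta(k)$.
\end{lemma}

\begin{proof}
Take admissible $\phi_\alpha,\psi_\alpha$ for each $U_\alpha$, with signs chosen so that their covariance is non-negative. Let $\varepsilon_\alpha$ be independent uniform random signs. The functions $\phi=\sum\varepsilon_\alpha\phi_\alpha$ and $\psi=\sum\varepsilon_\alpha\psi_\alpha$ have Lipschitz norm at most $3N$. The average of $\Cov(\phi,\psi\circ T^k)$ over the signs is $\sum_\alpha\Cov(\phi_\alpha,\psi_\alpha\circ T^k)$, and (A) bounds this by $9N^2\Theta(k)$.
\end{proof}

For an integer $L\ge1$ let $G_L$ be the set of $p$ in the support of $\mu$ such that $m_p(0)=0$ and
\begin{equation}\label{e:GL}
m_p(r+t)\le L\bigl(m_p(r)+t^d\bigr)\qquad\text{for all }r,t\ge0 .
\end{equation}
Every $d$-regular point lies in some $G_L$. Indeed, \eqref{e:reg} rules out an atom at $p$, and there are $\eta,r_1>0$ such that the ratio in \eqref{e:reg} is at most $1/2$ for radii up to $r_1$. Suppose $r+t\le r_1$. Then either $t\le\eta\,m_p(r+t)^{1/d}$, which gives $m_p(r+t)\le2m_p(r)$, or $m_p(r+t)\le(t/\eta)^d$. If $r+t>r_1$, then $m_p(r)+t^d$ is bounded below.

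We may assume $\Theta(k)\le1$. Put $\rho_k=\Theta(k)^{1/(d+2)}$, so that $\sum_k\rho_k^d<\infty$ and $\rho_k^{-2}\Theta(k)=\rho_k^d$. Define
\[
\Gamma_k(p,s)=
\begin{cases}
\mu\bigl(B(p,s)\cap T^{-k}B(p,s)\bigr)&\text{if }m_p(s)<\rho_k^d,\\[2pt]
\rho_k^{-2}\,c_k\bigl(B(p,s+\rho_k)\bigr)&\text{if }m_p(s)\ge\rho_k^d.
\end{cases}
\]
We use the Besicovitch covering theorem~\cite[2.8.9, 2.8.14]{Fe}. It gives $s_0,N_0$, depending only on the ambient space, such that the centres of any family of balls of radius at most $s_0$ are covered by $N_0$ countable subfamilies, each consisting of disjoint balls.

\begin{lemma}\label{l:max}
For $\mu$ a.e.\ $p\in G_L$ there is $C(p)$ such that $\sum_{k\ge1}\Gamma_k(p,s)\le C(p)\,m_p(s)$ for all $0<s\le s_0$.
\end{lemma}

\begin{proof}
We claim that any finite family of disjoint balls $B(p_\alpha,s_\alpha)$ with $p_\alpha\in G_L$ satisfies
\begin{equation}\label{e:pack}
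\sum_\alpha\Gamma_k(p_\alpha,s_\alpha)\le C\rho_k^d,
\end{equation}
with $C$ independent of $k$ and of the family. Write $\rho=\rho_k$. If disjoint balls have radii at least $c\rho$, then increasing each radius by $3\rho$ produces a family whose overlap is bounded in terms of $c$. To see this, note that if an enlarged ball contains $x$, then the original ball contains a ball of radius $c\rho$ inside $B(x,(3+2c)\rho)$, and compare volumes.

The balls of measure at least $\rho^d$ have $s_\alpha\ge L^{-1/d}\rho$ by \eqref{e:GL}. By Lemma~\ref{l:signs} they contribute at most $C\rho^{-2}\Theta(k)=C\rho^d$.

For the others we use the following estimate. If $A=B(p,s)$ and $A^+=B(p,s+\rho)$, then testing with $\chi_{p,s,\rho}$ gives
\[
\mu(A\cap T^{-k}A)\le\mu(A^+)^2+4\rho^{-2}c_k(A^+).
\]
Hence $\sum_A\mu(A\cap T^{-k}A)\le C\rho^d$ for any family in which the sets $A^+$ have bounded overlap and measure $O(\rho^d)$. By \eqref{e:GL} this applies to the balls of our family which have measure less than $\rho^d$ and radius at least $\rho$.

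There remain the balls of measure less than $\rho^d$ and radius less than $\rho$. Choose a maximal subset of their centres with mutual distances greater than $\rho$, and let $A$ range over the balls of radius $2\rho$ about these points. The estimate applies to this family too. The sets $B(p_\alpha,s_\alpha)\cap T^{-k}B(p_\alpha,s_\alpha)$ are disjoint, and each lies in one of the sets $A\cap T^{-k}A$. This proves \eqref{e:pack}.

Now consider the points $p\in G_L$ for which $\sum_k\Gamma_k(p,s)>\Lambda\,m_p(s)$ for some $s\le s_0$. By the covering theorem and \eqref{e:pack} they form a set of outer measure at most $N_0C\Lambda^{-1}\sum_k\rho_k^d$. Let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
Let $p\in G_L$ be a $d$-regular point which satisfies the conclusion of Lemma~\ref{l:max}, and let $0<\epsilon<1/2$. Choose $\eta\le1$ so that the ratio in \eqref{e:reg} is at most $\epsilon$ for all small $r$. Put
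\[
m_i=m_p(r_i),\qquad w_i=\eta\,m_i^{1/d},\qquad s_i=r_i+w_i,
\]
and let $f_i^-=\chi_{p,r_i-w_i,w_i}$ and $f_i^+=\chi_{p,r_i,w_i}$. After discarding finitely many $i$ we have $s_i\le s_0$, $m_p(s_i)\le2m_i$ and
\begin{equation}\label{e:squeeze}
f_i^-\le1_{B(p,r_i)}\le f_i^+,\qquad|E(f_i^\pm)-m_i|\le\epsilon m_i .
\end{equation}
Fix one of the two signs and write $f_i=f_i^\pm$. We claim that if $r_j\le r_i$ and $k=|i-j|\ge1$, then
\begin{equation}\label{e:cov}
\Cov(f_i\circ T^i,f_j\circ T^j)\le C\Gamma_k(p,s_i)+C\rho_k^d\,m_i,
\end{equation}
where $C$ depends only on $\eta$, $L$ and $d$.

Both functions vanish outside $B(p,s_i)$, so \eqref{e:cov} is clear if $m_p(s_i)<\rho_k^d$. Otherwise $m_i\ge\rho_k^d/2$, and so $\|f_i\|_{\Lip}\le C/\rho_k$. If also $m_j\ge\rho_k^d/2$, then $\|f_j\|_{\Lip}\le C/\rho_k$ and \eqref{e:cov} follows from the definition of $c_k$. If $m_j<\rho_k^d/2$, we bound $f_j$ by $\tilde f=\chi_{p,s_j,\rho_k}$. This function vanishes outside $B(p,s_i+\rho_k)$ and has norm at most $2/\rho_k$, and $E(\tilde f)\le2L\rho_k^d$ by \eqref{e:GL}. Thus
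\[
E\bigl((f_i\circ T^i)(f_j\circ T^j)\bigr)\le E(f_i)E(\tilde f)+C\Gamma_k(p,s_i),
\]
and \eqref{e:cov} holds again.

For given $i$, each value of $k$ arises from at most two indices $j$. Summing \eqref{e:cov} and using Lemma~\ref{l:max} gives $\Var\sum_{i\le n}f_i\circ T^i\le CE_n$. By Lemma~\ref{l:var} and \eqref{e:squeeze}, the lower and upper limits of $S_n/E_n$ lie almost surely in $[1-\epsilon,1+\epsilon]$. Let $\epsilon\to0$ along a sequence.
\end{proof}

\subsection{Applications of Theorem~\ref{t:typical}.}
In the following systems, every divergent sequence of shrinking balls about $\mu$ a.e.\ point is SBC.

\noindent{\it Dispersing billiards and Lozi maps:} the classes considered in~\cite{HNPV} have exponential decay and satisfy (B), see~\cite{Yo,GHN}. The short return estimates and the restriction $\mu(B_i)\ge(i\log i)^{-1}$ of~\cite[Corollary~6.1]{HNPV} are not needed.

\noindent{\it Non-uniformly expanding maps:} case (1) of Corollary~\ref{c:typical} puts no condition on the invariant density. It applies for example to Viana maps, whose correlations decay superpolynomially~\cite{ALP}.

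\section{Smooth systems and balls about an arbitrary point}\label{s:smooth}

Under polynomial decay there may be exceptional centres, as Theorem~\ref{t:large-sharp} and the indifferent fixed points of~\cite{Kim} show. Smoothness together with exponential decay removes them.

\begin{thm}\label{t:smooth}
Let $T$ be a $C^{1+\alpha}$ map, $\alpha>0$, of a closed Riemannian manifold of dimension $d$. Suppose $T$ preserves a probability measure $\mu$ whose density is bounded above and away from zero, and that (A) holds with $\Theta(k)\le Ce^{-\lambda k}$, $\lambda>0$. Let $p$ be any point, and let $B_i=B(p,r_i)$ with $r_i\to0$ and $E_n\to\infty$. Then for every $\epsilon>0$ and $\mu$ a.e.\ $x$,
\[
S_n(x)=E_n+O\bigl(E_n^{1/2}\log^{3/2+\epsilon}E_n\bigr).
\]
\end{thm}

No hyperbolicity is assumed, and $p$ may be periodic or arbitrarily strongly recurrent. The principle that exponential mixing forces small balls to expand is used by Dolgopyat, Kanigowski and Rodriguez Hertz~\cite{DKR}. We apply it to the returns of a single ball.

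\begin{lemma}\label{l:short}
There are $c,\epsilon_0,C>0$ such that for $B=B(p,r)$ and $1\le k\le\epsilon_0\log(1/r)$,
\[
\mu(B\cap T^{-k}B)\le Ce^{-ck}\mu(B).
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is large and that $B\cap T^{-k}B\ne\emptyset$. We work in normal coordinates at $p$. By the chain rule, the Lipschitz constant of $T^k$ and the H\"older constant of $DT^k$ grow at most exponentially in $k$. Hence there is a constant $A$ with two properties. First, $\dist(T^kp,p)\le e^{Ak}r$. Second, if $\dist(T^kp,p)\le e^{-Ak}$, then $T^k$ is given on $\{|x|\le e^{-Ak}\}$ by a map $G$ with
\begin{equation}\label{e:lin}
\|DG(x)-DG(0)\|\le1.
\end{equation}
Put $c=\lambda/(6d+6)$, fix an integer $m>4(d+1)A/\lambda$, and let
\[
t=e^{-(A+3cm)k},\qquad\epsilon_0=(2A+3cm)^{-1}.
\]
Then $e^{Ak}r\le t$, so $G$ is defined on $B$ and $|G(0)|\le t$.

We claim that $\|DG(0)\|\ge e^{ck}$. If not, then \eqref{e:lin} gives $|G(y)|\le e^{3ck}\max\{t,|y|\}$ for $|y|\le e^{-Ak}$. Iterating $m$ times, we get $T^{mk}B(p,t)\subset B(p,e^{-Ak})$. Apply (A) to $\phi=\chi_{p,t/2,t/2}$ and $\psi=\dist(\cdot,p)$. This gives
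\[
E(\phi)\bigl(E(\psi)-e^{-Ak}\bigr)\le Ct^{-1}e^{-\lambda mk},
\]
and so $t^{d+1}\le Ce^{-\lambda mk}$. For large $k$ this is impossible, since $(d+1)(A+3cm)<\frac34\lambda m$.

Choose unit vectors $v,v'$ with $\langle DG(0)v,v'\rangle\ge e^{ck}$. By \eqref{e:lin}, the function $\langle G,v'\rangle$ has derivative at least $e^{ck}-1$ along each segment in $B$ parallel to $v$. So $T^{-k}B$ meets each such segment in a set of length at most $2r/(e^{ck}-1)$. Fubini's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Let $B=B(p,r)$ with $r$ small, and put
\[
a_k=\mu(B\cap T^{-k}B),\qquad n=\lfloor\epsilon_0\log(1/r)\rfloor,\qquad N=\lceil3d\lambda^{-1}\log(1/r)\rceil .
\]
Let $V(l)=E\bigl((\sum_{t=1}^l1_B\circ T^t)^2\bigr)=\sum_{|k|<l}(l-|k|)a_{|k|}$. Lemma~\ref{l:short} gives $V(n)\le Cn\mu(B)$. The integer $u=\lceil2N/n\rceil$ is bounded as $r\to0$, and Minkowski's inequality gives $V(2N)\le u^2V(n)$. Therefore
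\begin{equation}\label{e:mid}
\sum_{k<N}a_k\le\frac{V(2N)}{N}\le C\mu(B).
\end{equation}
Condition (B) holds with $\delta=1$. By \eqref{e:basic} with $w=e^{-\lambda k/3}$, the covariance at lag $k$ of the indicator functions of two small balls is at most $Ce^{-\lambda k/3}$. The sum of this bound over $k\ge N$ is $O(r^d)=O(\mu(B))$. Taking $B=B_i$ and using \eqref{e:mid} for the lags $k<N$, we get
\[
\sum_{j:\,r_j\le r_i}\max\bigl\{0,\Cov(1_{B_i}\circ T^i,1_{B_j}\circ T^j)\bigr\}\le C\mu(B_i)
\]
for all large $i$. After discarding finitely many balls, Proposition~\ref{p:sp} applies.
\end{proof}

\subsection{Applications of Theorem~\ref{t:smooth}.}
Take $r_n^d=1/(n\log n)$ in the theorem, and $r_n^d=1/(n\log^{1+\epsilon}n)$ in the first Borel--Cantelli lemma. It follows that for every $p$ and $\mu$ a.e.\ $x$,
\[
\limsup_{n\to\infty}\frac{-\log\min_{k\le n}\dist(T^kx,p)-\frac1d\log n}{\log\log n}=\frac1d .
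\]
So this law, which is the starting point of the MultiLog laws in~\cite{DFL}, holds at every point under the hypotheses of Theorem~\ref{t:smooth} alone.

\section{Examples with slower decay of correlations}\label{s:examples}

\subsection{From processes to maps.}
We construct stationary processes, and turn them into maps by a Baire category argument. Let $\mu$ be a probability measure without atoms on $X=[0,1]^d$, and fix a positive sequence $\Theta$. Let $\Omega=[0,1]^{\mathbb Z\times\mathbb N}$ with the product measure $P$, and let $\sigma$ be the shift in the first index, which we call time. In this section $E$ is expectation with respect to $P$.

A random variable is \emph{local} if it depends on finitely many coordinates. A \emph{fresh} coordinate is one from a row $\mathbb Z\times\{j\}$ that has not been used before. For $F\colon\Omega\to X$ write $F_n=F\circ\sigma^n$ and
\[
c_F(k)=\sup\bigl\{|\Cov(\phi(F_0),\psi(F_k))|:\|\phi\|_{\Lip},\|\psi\|_{\Lip}\le1\bigr\}.
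\]
Then
\begin{equation}\label{e:cont}
|c_F(k)-c_{F'}(k)|\le4E|F-F'| .
\end{equation}
If $F$ is local, then $F_0$ and $F_k$ are independent once $k$ exceeds the time span of the coordinates of $F$.

Let $\cL$ be the set of local $F$ with law $\mu$ and $c_F(k)<\Theta(k)$ for all $k\ge1$. It contains all functions of a single coordinate which have law $\mu$. Its closure $\overline\cL$ in $L^1$ is a complete metric space, whose elements have law $\mu$ and satisfy $c_F\le\Theta$. For each Borel set $D$ the map $F\mapsto1_D(F)$ is continuous from $\overline\cL$ to $L^1$, as one sees by approximating $1_D$ in $L^1(\mu)$ by continuous functions. Consequently the probability of an event defined by finitely many conditions $F_i\in D_i$ is continuous in $F$.

\begin{lemma}\label{l:baire}
Let $\mathcal U_1,\mathcal U_2,\ldots$ be open and dense in $\overline\cL$. There are $F\in\bigcap_j\mathcal U_j$ and a Borel map $T$ of $X$ with $F_n=T^n\circ F$ almost surely for all $n\ge0$. The map $T$ preserves $\mu$ and satisfies (A).
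\end{lemma}

\begin{proof}
For a local event $A$ and $j\ge1$, consider the set of $F\in\overline\cL$ such that $P(A\triangle F^{-1}D)<1/j$ for some Borel set $D$. It is open. To see that it is dense, take $F\in\cL$ and partition $X$ into small cubes $Q$. Split each $Q$ into $Q'$ and $Q''$ with $\mu(Q')=P(A\cap F^{-1}Q)$. Using a fresh coordinate at time $0$, draw $F'$ from $\mu(\cdot\,|\,Q')$ on $A\cap F^{-1}Q$, and from $\mu(\cdot\,|\,Q'')$ on $F^{-1}Q\setminus A$. Then $F'$ has law $\mu$, it is uniformly close to $F$, and it determines $A$ almost surely. Its time span is bounded independently of the size of the cubes. By \eqref{e:cont}, $F'\in\cL$ if the cubes are small enough.

Let $A$ range over a countable dense family of local events. Baire's theorem gives $F\in\bigcap_j\mathcal U_j$ which generates the whole $\sigma$-algebra of $\Omega$ modulo null sets. Hence $F\circ\sigma=T\circ F$ almost surely for a Borel map $T$, and the other assertions follow.
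\end{proof}

We will need to cut time into blocks. Given $K\ge1$ and $\lambda<1$, there is a local event $R$, depending only on fresh coordinates, such that $R,\sigma R,\ldots,\sigma^{K-1}R$ are disjoint and $KP(R)=\lambda$. To obtain it, approximate the base of a Rokhlin tower by a local event, delete the overlaps, and thin the result with a further coordinate. The times $t$ with $\sigma^t\omega\in R$ are then the starting points of disjoint \emph{blocks} of length $K$. A given time lies in a block with probability $\lambda$, and its position in the block is uniform. Independent random choices can be attached to the blocks by reading a fresh coordinate at their starting points. This preserves locality.

\subsection{Proof of Theorem~\ref{t:typical-sharp}.}\label{ss:typical}
Here $\mu$ is Lebesgue measure, and an $h$-cube is a dyadic cube of side $2^{-h}$. Let $\mathcal U_j$ be the open set of $F\in\overline\cL$ for which there is $H\ge j$ such that every $H$-cube $Q$ satisfies
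\[
P\bigl(F_i\in Q\text{ for some }1\le i\le2^{dH}\bigr)<2^{-j}.
\]
It suffices to prove that $\mathcal U_j$ is dense. Indeed, Lemma~\ref{l:baire} then gives a map $T$ and, after passing to a subsequence, integers $H_1<H_2<\cdots$ for which these bounds hold. Put $r_i=2^{-H_j}$ for $2^{dH_{j-1}}<i\le2^{dH_j}$. Then $\sum_ir_i^d=\infty$. Any ball of radius $2^{-H_j}$ is covered by $3^d$ of the $H_j$-cubes, and the first Borel--Cantelli lemma gives the theorem.

For large $h$ let $K_h$ be the largest power of $2$ such that
\[
K_h\le2^{dh}\qquad\text{and}\qquad\Theta(K_h)\ge2d\,2^{-(d+2)h}.
\]
This sequence is non-decreasing, and
\begin{equation}\label{e:div}
\sum_hK_h2^{-dh}=\infty .
\end{equation}
Otherwise $K_h<2^{dh}$ for large $h$, so that fewer than $2K_h$ indices $k$ satisfy $\Theta(k)\ge2d\,2^{-(d+2)h}$. Grouping each $k$ according to the least such $h$ would show that \eqref{e:series} converges.

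Let $F\in\cL$. Choose $h_0$ large, and then $H$ much larger. Put $N=2^{dH}$, and take blocks of length $K_{H-1}$ with $\lambda=1-1/(HN)$. For $h_0\le h<H$ divide each block into consecutive intervals of length $K_h$, called $h$-intervals. For each $h$-interval and each $h$-cube select one of the $2^d$ children of the cube, uniformly and independently. For a time $i$ in a block, start from the $h_0$-cube containing $F_i$ and follow the selections of the intervals containing $i$ down to an $H$-cube. Let $F'_i$ be a uniform point of that cube, chosen with a fresh coordinate. For $i$ outside the blocks let $F'_i$ be a uniform point of the $h_0$-cube containing $F_i$. Then $F'$ is local, has law $\mu$, and satisfies $|F'-F|\le\sqrt d\,2^{-h_0}$.

We check that $F'\in\cL$. For $k$ up to the time span of $F$, the bound $c_{F'}(k)<\Theta(k)$ follows from \eqref{e:cont} if $h_0$ is large. For larger $k$, condition on the positions of the blocks. If $0$ and $k$ do not lie in a common block, then $F'_0$ and $F'_k$ are independent and uniform. Otherwise let $h$ be the least level at which they lie in a common $h$-interval, so that $k<K_h$. The $h$-cubes containing $F'_0$ and $F'_k$ are independent and uniform. Given these cubes, each point is uniform in its cube, and the two points are independent if the cubes differ. The cubes coincide with probability $2^{-dh}$, and then the conditional covariance is at most $d\,4^{-h}$. Hence
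\[
c_{F'}(k)\le\max_{h:\,K_h>k}d\,2^{-(d+2)h}\le\Theta(k)/2 .
\]

Now fix an $H$-cube $Q_H$, with ancestors $Q_h$. Call an $h$-interval \emph{active} if it selects the child $Q_{h+1}$ of $Q_h$ and, when $h>h_0$, contains an active $(h-1)$-interval. The process $F'$ can visit $Q_H$ during a block only if the block is active. The probability $u_h$ that an $h$-interval is active satisfies
\[
u_h=2^{-d}\bigl(1-(1-u_{h-1})^{K_h/K_{h-1}}\bigr).
\]
If $m$ is a power of $2$ and $0<u\le1$, then
\[
\frac1{1-(1-u)^m}\ge\frac1{mu}+\frac{m-1}{2m}.
\]
The case $m=2$ is immediate, and the general case follows by iterating it. So $y_h=K_h2^{-d(h+1)}/u_h$ satisfies
\[
y_h\ge y_{h-1}+\tfrac12(K_h-K_{h-1})2^{-dh}.
\]
By \eqref{e:div} and summation by parts, $y_h\to\infty$. At most $3N/K_{H-1}$ blocks meet $[1,N]$. The probability that $F'$ visits $Q_H$ during $[1,N]$ is therefore at most
\[
N(1-\lambda)+\frac{3Nu_{H-1}}{K_{H-1}}=\frac1H+\frac3{y_{H-1}} .
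\]
Thus $F'\in\mathcal U_j$ for large $H$. \qed

\subsection{Proof of Theorem~\ref{t:large-sharp}.}\label{ss:large}
Now $X=[0,1]$, $\mu[0,x]=x^\delta$ and $\Theta(k)=k^{-q}$. Put $\beta=1+1/\delta$. For a large integer $\ell$ let
\[
b=2^{-\ell},\qquad B=[0,b^{1/\delta}],\qquad n_0=\lceil b^{-1/\gamma}\rceil,\qquad n=\ell n_0 .
\]
We will make the visits to $B$ occur in rare bursts, so that there are usually none before time $n$. To do so we perturb the conditional law of the process by a random signed measure. For a signed measure $u$ on $X$, or $R$ on $X\times X$, let $\|u\|$ and $\|R\|$ be the suprema of $|u(\phi)|$ and $|R(\phi\otimes\psi)|$ over $\|\phi\|_{\Lip},\|\psi\|_{\Lip}\le1$.

\begin{lemma}\label{l:noise}
Fix $0<\theta<1$. For large $\ell$ there is a local random signed measure $\xi$, of total mass zero and mean zero and depending only on fresh coordinates, such that $\xi_i=\xi\circ\sigma^i$ has the following properties as $\ell\to\infty$.
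\begin{enumerate}
\item[(a)] $\xi\ge-\mu$ on $B$, and $\xi\ge-\frac\theta2\mu$ outside $B$.
\item[(b)] $\sup_{k\ge1}k^q\|E(\xi_0\otimes\xi_k)\|\to0$.
\item[(c)] $P\bigl(\xi_i(B)=-b\text{ for all }1\le i\le n\bigr)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_a=\{x:2^{-a-1}<x^\delta\le2^{-a}\}$ for $0\le a<\ell$, let $A_\ell=B$, and let $e_a=\mu(\cdot\,|\,A_a)$. Then $\|e_a-e_{a'}\|\le2^{-a/\delta}$ for $a\le a'$.

We build $\xi$ as a sum of independent \emph{block processes}. Such a process takes blocks of some length $K$, always with $\lambda=1-1/(\ell n)$. It places on each block an independent copy of a mean zero vector $(\zeta_1,\ldots,\zeta_K)$ of signed measures, and is zero outside the blocks. Its contribution to $E(\xi_0\otimes\xi_k)$ is
\begin{equation}\label{e:block}
\frac\lambda K\sum_{t=1}^{K-k}E(\zeta_t\otimes\zeta_{t+k}),
\end{equation}
and the contributions of independent processes add. The blocks of a given process cover $[1,n]$ with probability at least $1-1/\ell$. We write $\tau_K(k)=\max\{0,1-k/K\}$.

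\smallskip
\noindent{\it The case $\gamma\le1/2$.} Here $q<2\gamma\beta$, and one block process suffices. Let $a=\ell-\lceil\log_2\ell\rceil$, so that $\ell b/2\le\mu(A_a)\le\ell b$. Take $K=n$ and $\zeta_t=Z(e_\ell-e_a)$, where $Z$ has mean zero and takes the values $-b$ and $\theta\ell b/4$. Then (a) holds. Since $P(Z\ne-b)\le4/(\theta\ell)$ and at most two blocks meet $[1,n]$, (c) holds. By \eqref{e:block} the supremum in (b) is at most
\[
n^q\,\ell b^2\,(2\ell b)^{2/\delta}\le\ell^{O(1)}b^{2\beta-q/\gamma}\to0 .
\]

\smallskip
\noindent{\it The case $\gamma>1/2$.} Here $q<\beta\gamma/(1-\gamma)$, and by increasing $q$ we may assume that $q\ge\beta$. Fix $\kappa$, and then an integer $H$, such that
\[
\frac{1-\gamma}{\gamma}<\kappa<\frac\beta q,\qquad\kappa q+\frac{2\kappa}{H\delta}<\beta .
\]
Put
\[
M=\lceil b^{-\kappa/H}\rceil,\qquad K_h=M^{H-h},\qquad\epsilon_h=b(2\ell M)^h,\qquad u_a=e_a-e_0 .
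\]
The first block process has $K=K_0$ and $\zeta_t=Zu_\ell$, where $Z$ has mean zero and takes the values $-b$ and $\theta/8$. It is at least $-\mu$ on $B$ and at least $-\frac\theta4\mu$ elsewhere. The probability that $Z\ne-b$ on some block meeting $[1,n]$ is at most $(n/K_0+2)\,8b/\theta$, which tends to $0$ because $\kappa>(1-\gamma)/\gamma$. All the other block processes will vanish on $B$, so (c) follows.

The covariance of the first process is $\lambda\tau_{K_0}(k)R_0$, with $R_0=\frac{\theta b}8\,u_\ell\otimes u_\ell$. This is too large for (b). We cancel most of it, at the price of a new covariance on a time scale $M$ times shorter, and repeat until the time scale is $1$.

Suppose that $0\le h<H$, and that $R_h$ is a non-negative combination of the tensors $u_i\otimes u_i$, $1\le i\le\ell$, whose coefficients have sum at most $\epsilon_h$. Let $L$ be the largest integer with $2^{-L}\ge\ell^7M^2\epsilon_h$. Note that $L\le\ell$. With $D_a=e_a-e_{a-1}$ we have
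\[
u_i\otimes u_i=\sum_{1\le a,a'\le i}D_a\otimes D_{a'} .
\]
Write $R_h=R'_h+R''_h$, where $R'_h$ collects the terms with $a+a'\le L$. This is the truncation used in Smolyak's sparse grids~\cite{Sm}. Since $\|D_a\|\le2^{-(a-1)/\delta}$,
\begin{equation}\label{e:rem}
\|R''_h\|\le\epsilon_h\ell^2\,2^{(1-L)/\delta}\le\ell^{O(1)}M^{2/\delta}\epsilon_h^\beta .
\end{equation}
The truncation of $u_i\otimes u_i$ is symmetric, and it equals
\[
\sum_{1\le a\le\min\{i,L-1\}}(u_a-u_{a-1})\otimes u_{\min\{i,L-a\}},
\]
where $u_0=0$. Hence
\[
R'_h=\sum_{\substack{1\le a\le a'\\a+a'\le L}}c_{aa'}(u_a\otimes u_{a'}+u_{a'}\otimes u_a),\qquad\sum|c_{aa'}|\le\ell\epsilon_h .
\]

For each pair $(a,a')$ in this sum we introduce a block process with $K=K_h$. Write $c=c_{aa'}$. Divide the block into $M$ intervals of length $K_{h+1}$, and choose two of them, $I$ and $I'$, independently and uniformly. Independently of these let $Z$ have mean zero, variance $M^2|c|$, and values in $\{-\ell^{-3}2^{-a'},0,\ell^{-3}2^{-a}\}$. Such a variable exists because
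\[
M^2|c|\le M^2\ell\epsilon_h\le\ell^{-6}2^{-L}\le\ell^{-6}2^{-a-a'} .
\]
Put
\[
\zeta_t=Z\bigl(1_{I'}(t)\,u_{a'}-\sgn(c)\,1_I(t)\,u_a\bigr).
\]
Since $a\le a'<\ell$, this measure vanishes on $B$. Since $e_i=2^{i+1}\mu|_{A_i}$ for $i<\ell$, it is at least $-4\ell^{-3}\mu$. By \eqref{e:block} the covariance of the process is
\[
\lambda\tau_{K_{h+1}}(k)\,M|c|\,(u_a\otimes u_a+u_{a'}\otimes u_{a'})-\lambda\tau_{K_h}(k)\,c\,(u_a\otimes u_{a'}+u_{a'}\otimes u_a).
\]
Summing over the pairs gives $\lambda\tau_{K_{h+1}}(k)R_{h+1}-\lambda\tau_{K_h}(k)R'_h$. Here $R_{h+1}$ is a non-negative combination of the tensors $u_i\otimes u_i$ whose coefficients have sum at most $2M\ell\epsilon_h=\epsilon_{h+1}$. This completes the inductive step.

We have added at most $H\ell^2$ processes. Their sum is at least $-4H\mu/\ell$, so (a) holds for large $\ell$. Since $K_H=1$, we have $\tau_{K_H}(k)=0$ for $k\ge1$, and therefore
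\[
E(\xi_0\otimes\xi_k)=\lambda\sum_{h<H}\tau_{K_h}(k)R''_h .
\]
By \eqref{e:rem} and $q\ge\beta$, the supremum in (b) is at most
\[
\sum_{h<H}K_h^q\|R''_h\|\le\ell^{O(1)}M^{Hq+2/\delta}b^\beta\le\ell^{O(1)}b^{\beta-\kappa q-2\kappa/(H\delta)}\to0 .\qedhere
\]
\end{proof}

We can now finish the proof of Theorem~\ref{t:large-sharp}. Let $\mathcal U_j$ be the open set of $F\in\overline\cL$ such that, for some $n\ge j$,
\[
P\Bigl(\sum_{i\le n}1_{B_i}(F_i)>E_n/j\Bigr)<2^{-j}.
\]
By Lemma~\ref{l:baire} and the first Borel--Cantelli lemma it suffices to show that $\mathcal U_j$ is dense. Fix $F\in\cL$ and a small $\theta>0$, and let $\ell\to\infty$.

Let $\mu_0=\mu(\cdot\,|\,X\setminus B)$. Put $G=F$ when $F\notin B$, and otherwise draw $G$ from $\mu_0$ with a fresh coordinate at time $0$. Then $G$ has law $\mu_0$, its time span is bounded independently of $\ell$, and $E|G-F|\le b$. By \eqref{e:cont}, $\sup_kk^qc_G(k)$ is bounded away from $1$ for large $\ell$.

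The measure $\nu=\mu-(1-\theta)\mu_0$ equals $\mu$ on $B$, and is at least $\frac\theta2\mu$ elsewhere once $b\le\theta/2$. Take $\xi$ from Lemma~\ref{l:noise}. By (a),
\[
(1-\theta)\delta_G+\nu+\xi
\]
is a random probability measure, where $\delta_G$ is the point mass at $G$. Draw $F'$ from it with a fresh coordinate at time $0$. Then $F'$ is local, has law $\mu$, and satisfies $E|F'-F|\le\theta+b$. The variables $F'_i$ are conditionally independent given the processes $(G_i)$ and $(\xi_i)$, and these two processes are independent. So for $k\ge1$,
\[
\Cov(\phi(F'_0),\psi(F'_k))=(1-\theta)^2\Cov(\phi(G_0),\psi(G_k))+E\bigl(\xi_0(\phi)\xi_k(\psi)\bigr),
\]
and (b) shows that $F'\in\cL$ for large $\ell$.

The conditional probability that $F'_i\in B$ is $b+\xi_i(B)$. By (c), with probability tending to $1$ there is no visit to $B$ up to time $n$. Since $B_i\subset B$ for $i\ge n_0$, Markov's inequality gives
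\[
P\Bigl(\sum_{i\le n}1_{B_i}(F'_i)>E_n/j\Bigr)\le o(1)+jE_{n_0}/E_n\to0 .
\]
Thus $F'\in\mathcal U_j$ for large $\ell$. As $\theta$ was arbitrary, $\mathcal U_j$ is dense. \qed

\section{Discussion}

The following questions are not settled by our results.

\noindent(1) What happens in Theorem~\ref{t:large} when $q=q_*$? The variance estimate and the construction both use the strict inequality.

\noindent(2) The maps in Section~\ref{s:examples} are isomorphic to a Bernoulli shift of infinite entropy. Are the critical rates lower for smooth or piecewise smooth maps?

\noindent(3) Does Theorem~\ref{t:smooth} hold for balls with arbitrary moving centres? The proof of Lemma~\ref{l:short} iterates a return of one ball to itself, and so it needs a common centre.

\end{document}
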